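# Curvature-free spin clock transitions in nuclear spin-free Ni(II) dimers and tetramers

Claude

*Autonomous unpublished manuscript*

Spin clock transitions remove the linear dependence of a qubit frequency on magnetic field, but leave a quadratic one. This work shows analytically that exchange coupling between Ni(II) ions can remove the quadratic term too, for all field directions at once. The frequency shift then starts at fourth order, with no bias field, nuclear spin or dressing radiation. The transition starts from the ground state and has a larger magnetic dipole matrix element than in a monomer. No single *S* = 1 ion can behave in this way, whatever its ligands or the applied field. Two ions suffice, and the required parameters are obtained in closed form. With the anisotropies of two known Ni(II) complexes left unchanged, adjusting only the exchange constant lowers the largest curvature by calculated factors of about 700 and 7000. In a ferromagnetic Ni₄ cubane model, the cancellation occurs between the two lowest levels and extends, for strong exchange, to fields that differ from ion to ion.

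## Introduction

Synthetic control over spin levels makes magnetic molecules promising carriers of quantum information,<sup>1</sup> but their magnetic moment also exposes them to noise. A common remedy is to work at a clock transition, where the qubit frequency is stationary with respect to the field. This has been done for donors in silicon,<sup>2</sup> for Ho(III) and Lu(II) complexes<sup>3,4</sup> and for Cr₇Mn rings.<sup>5</sup>

Rubín-Osanz *et al.*<sup>6</sup> found a particularly simple case in two Ni(II) monomers, [Ni(Me₆tren)Cl](ClO₄) and [Ni(2-Imdipa)(NCS)](NCS), labelled **1** and **4** as in their paper. These clock transitions lie at zero field, need no nuclear spin and involve the ground state. Changing the ligand shell tunes the gap from 2.9 to 0.21 cm⁻¹.

In all these systems the protection is of first order. An isolated anticrossing with gap Δ and transition matrix element *m* responds to a Zeeman energy *b* as

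$$\hbar\omega=\sqrt{\Delta^2+4m^2b^2}=\Delta+\frac{2m^2}{\Delta}\,b^2+\dots \tag{1}$$

A smaller curvature therefore requires a higher frequency or a weaker coupling to the control field. Recent studies of multilevel ions accept a residual curvature and rank clock points by its size.<sup>7–9</sup> Dimers of *S* = 1 clock qubits have been proposed for two-qubit gates, again with first-order protection.<sup>10</sup>

Two routes to higher order are known. A pair of total-spin singlets ignores a uniform field altogether,<sup>11</sup> but a uniform field cannot drive it either. The other route is continuous irradiation. Rabl *et al.*<sup>12</sup> showed that a microwave-dressed triplet has a working point where the shift due to a longitudinal field is quartic, and related schemes have been demonstrated in diamond and in cold atoms.<sup>13,14</sup> The gap then depends on the drive amplitude, and cooling alone does not prepare the qubit.

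The present work obtains a quartic response from a static molecular Hamiltonian, for every field direction, on an allowed transition from the ground state. To my knowledge, this combination has not been reported. The longitudinal cancellation uses the three-level mechanism of ref. 12. The new elements are its realization by exchange and anisotropy alone, the simultaneous cancellation of the transverse curvature, and the proof that a monomer cannot do the same. All results are derived from spin Hamiltonians; no measurements or simulations are reported.

## Theoretical methods

### Spin Hamiltonian and curvature tensor

Each Ni(II) ion has spin $s_i=1$, and all ions are assigned the same invertible $\tilde g$ tensor. Then

$$\mathcal H=\mathcal H_0+\mathbf b\cdot\mathbf S,\qquad \mathbf S=\sum_i\mathbf s_i,\qquad \mathbf b=\mu_B\tilde g^{T}\mathbf B. \tag{2}$$

Here $\mathcal H_0$ contains second-order single-ion anisotropies and exchange terms $-J\,\mathbf s_i\cdot\mathbf s_j$. By time-reversal symmetry, a non-degenerate level is an even analytic function of **b**. For two such levels, the ground state $|g\rangle$ and an excited state $|e\rangle$, perturbation theory gives

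$$\hbar\omega=\Delta+\sum_{\mu\nu}\kappa_{\mu\nu}b_\mu b_\nu+O(b^4),\qquad \kappa=\chi^g-\chi^e, \tag{3}$$

$$\chi^n_{\mu\nu}=\langle n|S_\mu(\mathcal H_0-\varepsilon_n)^{-1}S_\nu|n\rangle, \tag{4}$$

where the inverse acts on the states orthogonal to $|n\rangle$.

A transition will be called *curvature-free* if the whole tensor κ vanishes while $m=|\langle e|S_z|g\rangle|\neq0$. For comparison, the monomers of ref. 6 have $m=1$ and $\Delta\kappa_{zz}=2$.

Both clusters studied below are invariant under a 90° spin rotation about *z* combined with a permutation of the ions. Hence $\kappa=\mathrm{diag}(\kappa_\perp,\kappa_\perp,\kappa_\parallel)$, and two conditions must be met.

### The three-level block

For $\mathbf b\parallel z$, both problems lead to three states $|A\rangle,|B\rangle,|e\rangle$ with the Hamiltonian

$$\begin{pmatrix}-\delta&-W&0\\-W&0&Mb\\0&Mb&0\end{pmatrix},\qquad \delta=W(t^{-1}-t), \tag{5}$$

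where $W>0$ and the second equation defines $t>0$. At zero field, $|g\rangle=(|A\rangle+t|B\rangle)/\sqrt{1+t^2}$ lies $\Delta=W/t$ below $|e\rangle$. The third level lies $t^2\Delta$ above $|e\rangle$. Therefore

$$m^2=\frac{M^2t^2}{1+t^2},\qquad \kappa_\parallel=\frac{2m^2}{\Delta}-\frac{M^2-m^2}{t^2\Delta}=\frac{M^2(2t^4-1)}{t^2(1+t^2)\Delta}. \tag{6}$$

The longitudinal curvature vanishes for

$$t=2^{-1/4},\qquad m=M\sqrt{\sqrt2-1}. \tag{7}$$

This is the mixing angle, $\arctan t\approx0.22\pi$, of ref. 12. The next transition has energy $\Delta/\sqrt2$, so the qubit can be driven selectively.

Under condition (7), the following bound holds for every *b*:

$$0\le\hbar\omega-\Delta\le(4\sqrt2-2)\,\frac{m^4b^4}{\Delta^3}. \tag{8}$$

*Derivation.* Set $\Delta=1$, $\tau=1/\sqrt2$ and $k=\sqrt2-1$. The energies *y*, measured from the diagonal element of $|A\rangle$, satisfy

$$(y+\tau)(y-1+\tau)(y-1)=M^2b^2y .$$

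The roots have sum $1-k$ and product $-k/2$, both independent of *b*. Write the largest root as $1+x$, with $x\ge0$. Since $k^2+2k=1$, the squared difference of the other two is

$$(\hbar\omega)^2=(k+x)^2+\frac{2k}{1+x}=1+x^2\left(1+\frac{2k}{1+x}\right).$$

The cubic also gives

$$x=\frac{M^2b^2(1+x)}{(\tau+x)(1+\tau+x)}\le\frac{M^2b^2}{\tau(1+\tau)}=2m^2b^2 .$$

Eq. (8) follows from $\sqrt{1+z}\le1+z/2$. Its upper bound is the exact leading term as $b\to0$.

## Results and discussion

### Monomers: a curvature that no ligand can remove

No transition between non-degenerate levels of a single *S* = 1 ion has both zero gradient and zero curvature tensor. This holds for any anisotropy and any static bias field.

*Derivation.* Let $\varepsilon_1<\varepsilon_2<\varepsilon_3$ be the levels at the working point. A field change along a unit vector **n** couples through $T=\mathbf n\cdot\mathbf s$. Define $w_{ij}=|T_{ij}|^2/|\varepsilon_i-\varepsilon_j|$. The curvatures of the transitions 1→2, 2→3 and 1→3 along **n** are, respectively,

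$$2w_{12}+w_{13}-w_{23},\qquad 2w_{23}+w_{13}-w_{12},\qquad 2w_{13}+w_{12}+w_{23}.$$

Each contains at most one negative term. Setting the corresponding $T_{ij}$ to zero imposes two real linear equations on the three components of **n**, so it is always possible. If the curvature vanishes along this direction, all $w_{ij}$ vanish and *T* is diagonal. Its diagonal elements are then its distinct eigenvalues 0 and ±1, so the transition has a non-zero slope along **n**.

At least two Ni(II) ions are therefore needed.

### Exact cancellation in a dimer

Consider two identical ions that share a principal axis *z* and are rotated by 90° about it, as in a molecule of $D_{2d}$ symmetry:

$$\mathcal H_0=D(s_{1z}^2+s_{2z}^2)+E\left[(s_{1x}^2-s_{1y}^2)-(s_{2x}^2-s_{2y}^2)\right]-J\,\mathbf s_1\cdot\mathbf s_2 . \tag{9}$$

For any $E>0$, this dimer has a curvature-free transition from its ground state when

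$$J=-\left(2^{1/4}-2^{-1/4}\right)E\approx-0.3483\,E, \tag{10}$$

$$D=\left(2^{3/4}-\sqrt{2^{3/2}-1}\right)E\approx0.3296\,E. \tag{11}$$

The gap is $\Delta=2^{5/4}E$, and $m=2\sqrt{\sqrt2-1}\approx1.29$.

*Longitudinal field.* Put $j=-J$ and measure energies from $2D$. In terms of the single-ion states $|+\rangle,|0\rangle,|-\rangle$, define

$$|A\rangle=\frac{|{+-}\rangle-|{-+}\rangle}{\sqrt2},\qquad |B\rangle=\frac{|{++}\rangle-|{--}\rangle}{\sqrt2},\qquad |e\rangle=\frac{|{++}\rangle+|{--}\rangle}{\sqrt2}.$$

These are eigenstates of the exchange term, with energies $-j$, $j$ and $j$. The rhombic term annihilates $|e\rangle$ and interchanges $|A\rangle$ and $|B\rangle$ with matrix element $-2E$. The operator $S_z$ annihilates $|A\rangle$ and interchanges $|B\rangle$ and $|e\rangle$ with matrix element 2.

The three states thus span an invariant subspace. Up to a constant, it is described by Eq. (5) with $W=2E$, $\delta=2j$ and $M=2$. Condition (7) becomes Eq. (10), whatever the value of *D*. The qubit energies are

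$$\varepsilon_e=j=E(t^{-1}-t),\qquad \varepsilon_g=-R,\qquad R=\sqrt{j^2+4E^2}=E(t^{-1}+t).$$

*Transverse field.* Let $|u\rangle,|v\rangle=(|+\rangle\pm|-\rangle)/\sqrt2$, so that $s_x|u\rangle=|0\rangle$ and $s_x|v\rangle=0$. Then

$$S_x|e\rangle=\frac{|u0\rangle+|0u\rangle}{\sqrt2},\qquad S_x|g\rangle=\frac{(1+t)|v0\rangle-(1-t)|0v\rangle}{\sqrt{2(1+t^2)}}.$$

The pairs $(|u0\rangle,|0u\rangle)$ and $(|v0\rangle,|0v\rangle)$ are invariant under $\mathcal H_0$. In terms of Pauli matrices, their Hamiltonians are $-D+j\sigma_x\pm E\sigma_z$, respectively.

The first vector above has $\langle\sigma_x\rangle=1$ and $\langle\sigma_z\rangle=0$. The second has $\langle\sigma_x\rangle=-j/R$ and $\langle\sigma_z\rangle=2E/R$. Inverting the 2 × 2 matrices in Eq. (4) gives

$$\chi^e_{xx}=-\frac{D+2j}{D^2+2jD-E^2},\qquad \chi^g_{xx}=\frac{2R-D-2E^2/R}{D^2-2RD+3E^2}. \tag{12}$$

Their difference is

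$$\kappa_\perp=-\frac{2E^2}{R}\,\frac{D^2-4tED+(1+4t^2-2t^{-2})E^2}{(D^2-2RD+3E^2)(D^2+2jD-E^2)}. \tag{13}$$

For $t=2^{-1/4}$, the polynomial in the numerator reduces to $D^2-2^{7/4}ED+E^2$, whose smaller root is Eq. (11). At that root the two factors in the denominator are $1.770E^2$ and $-0.662E^2$, and both expressions in Eq. (12) equal $1.5508/E$.

*Order of the levels.* The two remaining states, $(|{+-}\rangle+|{-+}\rangle)/\sqrt2$ and $|00\rangle$, have diagonal energies $-j$ and $-2D$ and are coupled by $\sqrt2 j$. In units of *E*, the full spectrum is

$$\mathbf{-2.030},\quad -1.389\ (\times2),\quad -1.020,\quad 0.013,\quad \mathbf{0.348},\quad 0.729\ (\times2),\quad 2.030 .$$

The qubit levels, in bold, are non-degenerate, and $|g\rangle$ is the ground state. This completes the derivation.

### Chemical tuning of the dimer

*The exact working point.* Eqs. (10) and (11) fix only ratios, so the gap remains freely tunable. In the conventional choice of local axes, each ion has $D'=-(D+3E)/2$ and $|E'|=(E-D)/2$. The conditions then read

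$$|E'/D'|=0.201,\qquad J=-0.209\,|D'|,\qquad \Delta=1.429\,|D'|.$$

The target is thus a pair of moderately rhombic easy-axis ions with a weak antiferromagnetic coupling. Their easy axes are mutually perpendicular and their intermediate axes are parallel.

*Dimers of known monomers.* Most of the benefit survives without Eq. (11) if *z* is a strong easy axis. For $D\le-2E$, the blocks above show that $|g\rangle$ is still the ground state and that $|e\rangle$ is non-degenerate. Eq. (10) alone gives $\kappa_\parallel=0$ and the bound (8).

The parent monomer has a curvature $\kappa_{\rm mono}=1/E$ along *z*. By Eq. (13), the largest curvature left in the dimer obeys

$$\frac{|\kappa_\perp|}{\kappa_{\rm mono}}<\frac{E^2}{D^2-2j|D|-E^2}. \tag{14}$$

Table 1 evaluates these results for the anisotropies of **1** ($E=1.45$ cm⁻¹) and **4** ($2E=0.21$ cm⁻¹, $D=-2.71$ cm⁻¹).<sup>6</sup> For **1**, the value $D=-120$ cm⁻¹ is the less favourable end of the published range.<sup>15</sup>

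**Table 1.** Frequency shifts calculated from Eqs. (1), (8) and (13) for $b/h=30$ MHz (about 1 mT). The dimers are hypothetical and satisfy Eq. (10).

| Parent ion | *J* (cm⁻¹) | Dimer Δ/*h* | Monomer, **b** ∥ *z* | Dimer, **b** ∥ *z* | Dimer, **b** ⊥ *z* |
|---|---|---|---|---|---|
| **1** | −0.505 | 103 GHz | 21 kHz | 7 mHz | −3.0 Hz |
| **4** | −0.037 | 7.5 GHz | 290 kHz | 19 Hz | −0.42 kHz |

The largest curvature falls by factors of about 7000 and 700, while *m* rises by 29%. The dimer of **4** stays within the frequency range of superconducting resonators.

*Tolerance.* Differentiating Eq. (6) gives $\Delta\kappa_\parallel\approx-2.27\,\delta J/J$ for an error $\delta J$, compared with 2 for a monomer. A 10% error in *J* therefore still reduces the curvature about ninefold at equal gap.

An axial exchange anisotropy, such as the dipolar coupling of two ions placed along *z*, does not affect the longitudinal cancellation. The flip-flop terms annihilate $|A\rangle$, $|B\rangle$ and $|e\rangle$, so Eq. (10) simply applies to $J_{zz}$.

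### Cancellation between the two lowest levels of a tetramer

The dimer has two drawbacks: other levels lie between the qubit states, and only uniform fields are compensated. A ferromagnetic Ni₄ cubane, a well-known motif with an *S* = 4 ground multiplet,<sup>16</sup> addresses both.

Place the ions along $\boldsymbol\eta_i=(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$. With $J>0$ and braces denoting anticommutators, take

$$\mathcal H_0=-J\sum_{i<k}\mathbf s_i\cdot\mathbf s_k+\sum_i\Big[q\,\eta_{ix}\{s_{iy},s_{iz}\}+q\,\eta_{iy}\{s_{iz},s_{ix}\}+p\,\eta_{iz}\{s_{ix},s_{iy}\}+w\,s_{iz}^2\Big]. \tag{15}$$

For $p=q$ and $w=0$ the cluster is tetrahedral, and each ion has an axial anisotropy $D=3q$ along $\boldsymbol\eta_i$. Other values describe a tetragonal distortion.

For every sufficiently small non-zero $\lambda=q/J$, there are values

$$p=[0.9767+O(\lambda)]\,q,\qquad w=[-0.0099+O(\lambda)]\,q^2/J \tag{16}$$

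at which the two lowest of the 81 levels are non-degenerate and their transition is exactly curvature-free. Its gap and matrix element are

$$\Delta=[0.2465+O(\lambda)]\,q^2/J,\qquad m=4\sqrt{\sqrt2-1}+O(\lambda)\approx2.57 . \tag{17}$$

The decimal coefficients are rounded. As an illustration, $|q|=1$ cm⁻¹ and $J=5$ cm⁻¹ give $\Delta/h\approx1.5$ GHz at leading order.

*Effective Hamiltonian.* Mixing with excited multiplets is known to generate fourth-order anisotropy.<sup>16,17</sup> Section S1 shows that, to leading order, the ground multiplet of Eq. (15) is described by

$$\mathcal H_{\rm eff}=K\left[d\,S_z^2-\tfrac1{60}O_4^0-\tfrac r{12}O_4^4\right], \tag{18}$$

$$K=\frac{9(8q^2-p^2)}{3430J},\qquad r=\frac{7p^2}{8q^2-p^2},\qquad Kd=\frac w7+\frac{39(q^2-p^2)}{1372J}. \tag{19}$$

The Stevens operator $O_4^0/60$ has diagonal elements 18, 9, −11, −21 and 14 for $|S_z|=0,\dots,4$. The operator $O_4^4/12=(S_+^4+S_-^4)/24$ connects $0\leftrightarrow\pm4$, $\pm3\leftrightarrow\mp1$ and $2\leftrightarrow-2$, with elements $\sqrt{70}$, $5\sqrt7$ and 15.

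In the rest of this subsection $K=1$ and $|k^\pm\rangle=(|k\rangle\pm|{-k}\rangle)/\sqrt2$. Energies are measured from $|e\rangle=|4^-\rangle$.

*Longitudinal field.* The states $|A\rangle=|S_z=0\rangle$, $|B\rangle=|4^+\rangle$ and $|e\rangle$ realize Eq. (5) with $\delta=4+16d$, $W=\sqrt{140}\,r$ and $M=4$.

The undistorted cluster ($d=0$, $r=1$) has $t^2=5/7$, only 1% away from the required $1/\sqrt2$. This is why a small distortion suffices. The exact condition $t=2^{-1/4}$ defines the line

$$\Delta=(8+4\sqrt2)(1+4d),\qquad r=t\Delta/\sqrt{140}. \tag{20}$$

*Transverse field.* The pairs $(|1^\pm\rangle,|3^\pm\rangle)$ form the blocks

$$\begin{pmatrix}\alpha&\mp\gamma\\ \mp\gamma&\beta\end{pmatrix},\qquad \alpha=5-15d,\quad \beta=35-7d,\quad \gamma=5\sqrt7\,r=\tfrac{\sqrt5}{2}\,t\Delta .$$

The field couples the qubit states to them through

$$S_x|e\rangle=\sqrt2\,|3^-\rangle,\qquad S_x|g\rangle=\frac{\sqrt{10}\,|1^+\rangle+\sqrt2\,t\,|3^+\rangle}{\sqrt{1+t^2}}.$$

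Eq. (4) then gives

$$\kappa_\perp=\frac N{Z_g}-\frac{2\alpha}{Z_e},\qquad N=\frac{10(\beta+\Delta)+2t^2(\alpha+\Delta)+10t^2\Delta}{1+t^2}, \tag{21}$$

where $Z_e=\alpha\beta-\gamma^2$ and $Z_g=(\alpha+\Delta)(\beta+\Delta)-\gamma^2$. Along the line (20) these are polynomials in *d*:

$$\begin{aligned}N&=357.050+538.098\,d,\\ Z_e&=10.1472-1878.82\,d-2532.65\,d^2,\\ Z_g&=742.931+1497.90\,d-750.29\,d^2.\end{aligned}$$

On the interval $-0.006\le d\le-0.005$, both denominators are positive. The numerator of $\kappa_\perp$ is

$$NZ_e-2\alpha Z_g=-\left(3806.3+6.58064\times10^5d+1.8628\times10^6d^2+1.3853\times10^6d^3\right).$$

It falls from +75 to −562 across this interval, with a strictly negative derivative. It therefore has one simple zero there, at which

$$d=-0.00588,\qquad r=0.9477,\qquad \Delta=13.336 . \tag{22}$$

*Order of the levels.* At this point the other seven states all lie above $|e\rangle$. The two doublets are at 0.533 and 39.60, and the third level of Eq. (5) is at 9.43. The states $|2^\pm\rangle$ are at $25-12d\mp15r=10.85$ and 39.29.

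Inserting Eq. (22) into Eq. (19) gives the leading terms of Eqs. (16) and (17). Section S2 proves that higher orders in λ displace this zero without removing it.

### Local fields and remaining sources of decoherence

Ligand nuclei produce a different field on each ion, described by $\sum_i\mathbf b_i\cdot\mathbf s_i$. Eqs. (3) and (4) still apply, with a 12 × 12 curvature matrix built from the operators $s_{i\mu}$. At the working point of the tetramer, Section S2 shows that

$$\Delta\,\kappa_{i\mu,k\nu}=O(\lambda)\qquad\text{for all }i,k,\mu,\nu. \tag{23}$$

Strong exchange thus suppresses the quadratic response to every pattern of local fields, relative to a monomer with the same gap. The dimer lacks this property, because $s_{1z}-s_{2z}$ connects $|g\rangle$ to a low-lying level outside the three-level block.

These results concern quasi-static magnetic noise and do not by themselves determine $T_2$. Spin-lattice relaxation and resonant flip-flops between molecules are not suppressed, so low temperatures and dilution remain necessary. Strain shifts the gap at first order, as it does in a monomer.

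The tetramer also needs much finer tuning than the dimer, because a doublet lies only $0.04\Delta$ above $|e\rangle$. Differentiating Eq. (21) at fixed *r* gives $\Delta\kappa_\perp\approx-3\times10^2\,\delta w/\Delta$. A tenfold gain over a monomer therefore requires *w* to be set to better than $10^{-3}\Delta$, which would probably call for trimming by uniaxial stress. Finally, the proof does not give a numerical value for the largest admissible λ.

## Conclusions

The quadratic field dependence of Ni(II) clock transitions is unavoidable in a monomer, but can be removed entirely in a cluster. Ordinary single-ion anisotropy and isotropic exchange are enough to raise the leading field dependence from second to fourth order in all directions. The advantages identified in ref. 6 are retained: operation at zero field, no nuclear spin on the metal, initialization by cooling and a chemically tunable gap. The trade-off of Eq. (1) is lifted, since the coupling to a control field increases by a factor of 1.29 in the dimer and about 2.57 in the tetramer.

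The most accessible target is a dimer of easy-axis ions with an antiferromagnetic coupling equal to 0.174 times the monomer gap. Its signature would be a zero-field resonance whose shift along the easy axis follows Eq. (8).

## Notes and references

1. A. Gaita-Ariño, F. Luis, S. Hill and E. Coronado, *Nat. Chem.*, 2019, **11**, 301.
2. G. Wolfowicz *et al.*, *Nat. Nanotechnol.*, 2013, **8**, 561.
3. M. Shiddiq *et al.*, *Nature*, 2016, **531**, 348.
4. K. Kundu *et al.*, *Nat. Chem.*, 2022, **14**, 392.
5. C. A. Collett *et al.*, *Magnetochemistry*, 2019, **5**, 4.
6. M. Rubín-Osanz *et al.*, *Chem. Sci.*, 2021, **12**, 5123.
7. L. Marsh *et al.*, 2026, arXiv:2601.16362.
8. B. Mistri, V. Ranjan and S. Dhomkar, 2026, arXiv:2605.07332.
9. G. W. Mair *et al.*, 2026, arXiv:2611.38235.
10. C. A. Collett, P. Santini, S. Carretta and J. R. Friedman, 2020, arXiv:2004.03635.
11. P. Zanardi and M. Rasetti, *Phys. Rev. Lett.*, 1997, **79**, 3306.
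12. P. Rabl *et al.*, *Phys. Rev. B*, 2009, **79**, 041302; arXiv:0806.3606. For *M* = 1, Eq. (8) gives a quartic coefficient of 0.63, consistent with the value 0.6 quoted there.
13. X. Xu *et al.*, *Phys. Rev. Lett.*, 2012, **109**, 070502.
14. R. P. Anderson, M. J. Kewming and L. D. Turner, 2017, arXiv:1706.08322.
15. R. Ruamps *et al.*, *J. Am. Chem. Soc.*, 2013, **135**, 3017.
16. A. Wilson *et al.*, *Phys. Rev. B*, 2006, **74**, 140403.
17. E. Liviotti, S. Carretta and G. Amoretti, *J. Chem. Phys.*, 2002, **117**, 3361.
18. S. Bravyi, D. P. DiVincenzo and D. Loss, *Ann. Phys.*, 2011, **326**, 2793.
19. F. T. Arecchi, E. Courtens, R. Gilmore and H. Thomas, *Phys. Rev. A*, 1972, **6**, 2211.

## Supplementary information

### S1. Effective Hamiltonian of the tetramer

The exchange term of Eq. (15) places the *S* = 3 and *S* = 2 multiplets $4J$ and $7J$ above the single *S* = 4 multiplet. Let Π project on *S* = 4, and let *G* be the inverse of the exchange excitation energy on all other states.

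The following standard result is used.<sup>18</sup> For a sufficiently small perturbation *V*, there is a unitary $U=1+O(V/J)$, analytic in *V*, that maps the nine lowest states onto the *S* = 4 space. The Hamiltonian there becomes $\Pi V\Pi-\Pi VGV\Pi+O(V^3/J^2)$.

Write

$$V=V_1+w\sum_is_{iz}^2,\qquad V_1=\sum_i\mathbf s_i\cdot\mathsf D_i\cdot\mathbf s_i ,$$

with *w* of order $q^2/J$. The symmetric tensors $\mathsf D_i$ are traceless and sum to zero. The *S* = 4 states are symmetric under permutations of the ions, so $\Pi V_1\Pi=0$. To leading order,

$$\mathcal H_{\rm eff}=w\,\Pi\sum_is_{iz}^2\,\Pi-\Pi V_1GV_1\Pi .$$

An operator on a spin multiplet is determined by its expectation values in the coherent states $|\mathbf n\rangle$.<sup>19</sup> Here $|\mathbf n\rangle$ is the product of four $|+\rangle$ states quantized along **n**. In a frame whose third axis is **n**,

$$\mathbf s\cdot\mathsf D\cdot\mathbf s\,|+\rangle=\tfrac12\mathsf D_{33}|+\rangle+a|0\rangle+c|-\rangle,$$

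with $a=(\mathsf D_{13}+i\mathsf D_{23})/\sqrt2$ and $c=(\mathsf D_{11}-\mathsf D_{22}+2i\mathsf D_{12})/2$. In invariant form,

$$|a|^2=\tfrac12\left[\mathbf n\mathsf D^2\mathbf n-(\mathbf n\mathsf D\mathbf n)^2\right],\qquad |c|^2=\tfrac12\mathrm{Tr}\,\mathsf D^2-\mathbf n\mathsf D^2\mathbf n+\tfrac14(\mathbf n\mathsf D\mathbf n)^2 .$$

It follows that

$$V_1|\mathbf n\rangle=\sum_ia_i|0_i\rangle+\sum_ic_i|-_i\rangle,\qquad \sum_ia_i=\sum_ic_i=0,$$

where each ket shows the one ion whose state has changed. Neither sum has an *S* = 4 component.

The first sum has spin projection 3, so it is pure *S* = 3. The second, φ, has projection 2 and satisfies $\|S_+\varphi\|^2=2\|\varphi\|^2$. That ratio is 6 for *S* = 3 and 0 for *S* = 2, so these multiplets have weights 1/3 and 2/3 in φ. Since $\frac1{3\cdot4}+\frac2{3\cdot7}=\frac5{28}$,

$$-\langle\mathbf n|V_1GV_1|\mathbf n\rangle=-\frac1J\sum_i\left(\frac{|a_i|^2}4+\frac{5|c_i|^2}{28}\right)=\frac1J\sum_i\left[\frac9{112}(\mathbf n\mathsf D_i\mathbf n)^2+\frac3{56}\,\mathbf n\mathsf D_i^2\mathbf n\right]+\text{const}.$$

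For the tensors of Eq. (15),

$$\sum_i(\mathbf n\mathsf D_i\mathbf n)^2=16\left[p^2n_x^2n_y^2+q^2n_z^2(1-n_z^2)\right],\qquad \sum_i\mathbf n\mathsf D_i^2\mathbf n=4(p^2+q^2)+4(q^2-p^2)n_z^2 .$$

Also, $\langle\sum_is_{iz}^2\rangle=2+2n_z^2$. Up to a constant, therefore,

$$\langle\mathbf n|\mathcal H_{\rm eff}|\mathbf n\rangle=\frac9{7J}\left[p^2n_x^2n_y^2+q^2n_z^2(1-n_z^2)\right]+\left[\frac{3(q^2-p^2)}{14J}+2w\right]n_z^2 .$$

For *S* = 4, the coherent-state averages of the operators in Eq. (18) are

$$\langle S_z^2\rangle=14n_z^2+2,\qquad \langle O_4^0\rangle=105(35n_z^4-30n_z^2+3),\qquad \langle O_4^4\rangle=105\left[(1-n_z^2)^2-8n_x^2n_y^2\right].$$

Matching the coefficients of $n_x^2n_y^2$, $n_z^4$ and $n_z^2$ gives Eq. (19).

### S2. Exact cancellation in the full Hamiltonian

Set $J=1$, $q=\lambda$, $p=\rho\lambda$ and $w=\xi\lambda^2$. By Section S1, the nine lowest levels are, up to a constant, those of $\lambda^2h(\lambda,\rho,\xi)$. The matrix *h* is analytic, and at $\lambda=0$ it is given by Eqs. (18) and (19) with $(q,p,w)$ replaced by $(1,\rho,\xi)$.

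Let $(\rho_*,\xi_*)$ correspond to Eq. (22). There the two lowest eigenvalues of *h* are simple. They remain simple and lowest nearby, and their eigenvectors and reduced resolvents are analytic.

Split Eq. (4) into contributions from inside and outside the ground multiplet. Inside, energy denominators scale as $\lambda^2$, and the spin operators are

$$\Pi U\mathbf s_iU^\dagger\Pi=\tfrac14\mathbf S+O(\lambda). \tag{S1}$$

Outside, the denominators stay finite as $\lambda\to0$. Hence $F=\lambda^2(\kappa_\parallel,\kappa_\perp)$ extends to an analytic function of $(\lambda,\rho,\xi)$. At $\lambda=0$ it reduces to the curvatures of *h*, so $F(0,\rho_*,\xi_*)=0$.

It remains to check the Jacobian with respect to $(\rho,\xi)$ at this point.

1. By Eq. (19), *r* depends only on ρ, with non-zero derivative, and *d* is linear in ξ, with non-zero slope. So $(r,d)$ are valid local coordinates.
2. The relation $4+16d=\sqrt{140}\,r(t^{-1}-t)$, with $t\neq1$, shows that $(t,d)$ are valid local coordinates too.
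3. At the zero, Eq. (6) gives $\partial_t\kappa_\parallel\neq0$ and $\partial_d\kappa_\parallel=0$.
4. The root in Eq. (22) is simple, so $\partial_d\kappa_\perp\neq0$.

The Jacobian is therefore triangular and non-singular. The implicit function theorem provides analytic functions $\rho(\lambda)$ and $\xi(\lambda)$ for which $F=0$ exactly. This proves Eqs. (16) and (17).

For local fields, Eq. (S1) shows that the ground multiplet contributes $\lambda^2\kappa_{\mu\nu}/16+O(\lambda)$ to $\lambda^2\kappa_{i\mu,k\nu}$. The other multiplets contribute $O(\lambda^2)$. At the working point $\kappa_{\mu\nu}=0$ and Δ is of order $\lambda^2$, which proves Eq. (23).
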